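# The ground-state three-body correlation as a lower limit for stationary states of bosons in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the local $K$-body correlations $g_K$ of all eigenstates of the repulsive Lieb-Liniger gas. In every eigenstate their generating function has only real zeros, which bounds $g_K$ on both sides by an elementary average over the rapidities. Above an interaction strength that depends only on $K$, we prove that the ground state has the smallest $g_K$ of all stationary states, for any particle number. At every other interaction strength, no stationary state of a large system falls below a fixed fraction of the ground-state value. For $K=3$, the zero-temperature curve used to interpret recombination measurements thus becomes a limit on how far losses can be suppressed, in or out of equilibrium.

Inelastic collisions occur where particles meet, so their rates measure local correlations. In one dimension (1D), repulsion keeps bosons apart and protects the gas from three-body recombination. A 1D gas need not thermalize, however [1], and the losses themselves change its state. It is therefore natural to ask which suppression is possible when only the density and the interaction strength $\gamma$ are known.

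For the ground state, Gangardt and Shlyapnikov found $g_3\simeq16\pi^6/(15\gamma^6)$ at large $\gamma$ [2], and Cheianov *et al.* computed $g_3$ for all $\gamma$ [3]. After a first observation at weak coupling [4], Haller *et al.* followed this curve over three orders of magnitude [5]. Theory has since reached excited states. Kormos *et al.* obtained $g_3$ [6], and Pozsgay obtained all $g_K$ as sums of determinants [7]. Bastianello, Piroli and Calabrese found a generating function in the thermodynamic limit [8], starting from a conjecture of Negro and Smirnov [9]. Strong-coupling expansions are given in Refs. [2,7,10], and Ref. [11] is a recent review. These results evaluate $g_K$ in a given state, through expressions with large cancellations. We know of no result that orders the values of $g_3$ over all states at finite $\gamma$.

In this work we derive such an ordering. We first factorize the generating function of the $g_K$. We then bound $g_K$ in terms of the rapidities, and finally compare an arbitrary state with the ground state.

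We consider $N$ bosons on a ring of length $L$, with $H=\int(\partial_x\psi^\dagger\partial_x\psi+c\,\psi^{\dagger2}\psi^2)\,dx$ and $c>0$. We set $c=1$, so that the density is $n=N/L=1/\gamma$, and define $g_K=\langle\psi^{\dagger K}\psi^K\rangle/n^K$. The Bethe states form a basis [12]. Their rapidities $\lambda_1<\dots<\lambda_N$ solve

$$L\lambda_j+2\sum_l\arctan\lambda_{jl}=2\pi I_j,\qquad \lambda_{jl}=\lambda_j-\lambda_l, \tag{1}$$

where the spacings $I_{j+1}-I_j$ are positive integers. All spacings equal 1 in the ground state, marked by a superscript 0, and in its Galilean boosts. By a *stationary state* we mean any mixture of $N$-particle Bethe states. This includes canonical thermal states and generalized Gibbs ensembles.

***Correlation functions of a Bethe state:*** Let

$$C_{jl}=\frac1{1-i\lambda_{jl}},\qquad D_j=L+\sum_l\frac{2}{1+\lambda_{jl}^2},\qquad G_q=D-qC-q^{-1}C^T,$$

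with $D$ diagonal. The Gaudin matrix $G=G_1$ is $L$ plus a graph Laplacian, so $G\ge L$. With $(E_t)_{jl}=e^{it\lambda_{jl}}$ we have $C=\int_0^\infty e^{-t}E_t\,dt$. Hence $C$ and $C^T$ are Hermitian and positive definite. Our starting point is

$$Z(y)\equiv\sum_{K=0}^N\frac{\langle\psi^{\dagger K}\psi^K\rangle}{(K!)^2}\,y^K=\frac{\det G_q}{\det G},\qquad y=2-q-q^{-1}. \tag{2}$$

This is a finite-size form of the generating function of Ref. [8], and the deformed kernel goes back to Ref. [9]. The Supplementary material derives Eq. (2) from Pozsgay's formula, so no conjecture is used.

**Theorem 1.** *For every Bethe state there are $n_1,\dots,n_N>0$ with $\sum_jn_j=n$ and $Z(y)=\prod_j(1+n_jy)$. Thus $g_K/K!$ is the probability that $K$ independent draws from the distribution $w_j=n_j/n$ are all different. In particular $g_K\le K!$.*

*Proof.* For real $q\ge1$ the matrix $G_q$ is Hermitian. It is positive definite at $q=1$ and negative definite at large $q$. Its $j$-th smallest eigenvalue therefore vanishes at some $q_j>1$. If $k$ of the $q_j$ coincide, $\det G_q$ has a zero of order at least $k$ there. The map $q\mapsto y$ is invertible for $q>1$, so we have found $N$ negative zeros of $Z$. As $Z$ has degree at most $N$ and $Z(0)=1$, the product form follows with $n_j=q_j/(q_j-1)^2$. The linear term gives $\sum_j n_j=n$. The coefficient of $y^K$ gives $g_K=(K!)^2e_K(w)$, where $e_K$ is the elementary symmetric polynomial. ∎

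The eigenvalue argument is the classical one for overdamped matrix pencils [13]. The passage from real zeros to Gaussian bounds is familiar from Lee-Yang theory [14]. Here it applies to each eigenstate separately.

***Dependence on the rapidities:*** Define

$$P_K=\frac1{N^K}\sum_{j_1,\dots,j_K}\ \prod_{a<b}\theta(\lambda_{j_aj_b}),\qquad\theta(x)=\frac{x^2}{1+x^2}.$$

Cauchy's formula gives the principal minors $\det C_S=\prod_{j<l\in S}\theta(\lambda_{jl})$. The eigenvalues $\mu_1\ge\dots\ge\mu_N$ of $C$ therefore obey $e_K(\mu)=N^KP_K/K!$ and $\sum_j\mu_j=N$.

**Theorem 2.** *(a) For every Bethe state with $N\ge K$ and every $\gamma>0$,*

$$(1+2/\gamma)^{-K}\,K!\,P_K\ \le\ g_K\ \le\ e^{1/\gamma}\,K!\,P_K. \tag{3}$$

*(b) There is $b_K>0$, depending only on $K$, such that $b_KP_K\le g_K\le P_K/b_K$ for every $\gamma>0$ and every Bethe state with $N\ge N_0(K,\gamma)$.*

*Proof of (a).* For $q\ge1$ we have $G_q=G+(1-q^{-1})C^T-(q-1)C$, and $D\le L+2N$. Hence

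$$L-(q-1)C\ \le\ G_q\ \le\ L+2N-qC .$$

Comparing the $j$-th eigenvalues at $q=q_j$ gives $q_j-1\ge L/\mu_j$ and $q_j\le(L+2N)/\mu_j$. Since $1/q_j\le n_j=(q_j-1)^{-1}+(q_j-1)^{-2}$,

$$\frac{\mu_j}{L+2N}\le n_j\le\frac{\mu_j}{L}\Big(1+\frac{\mu_j}{L}\Big).$$

Insert this in $e_K$ and use $\prod_j(1+\mu_j/L)\le e^{1/\gamma}$. ∎

Part (b) is proved in the Supplementary material. At a fixed rapidity distribution and $c\to\infty$, Eq. (3) reduces to the known Vandermonde asymptotics [2,7]. Unlike that limit, it remains valid when the rapidities are comparable to $c$ or much larger.

***Comparison with the ground state:*** We now fix $N$ and $\gamma$ and vary the state.

**Theorem 3.** *Let $N\ge K\ge2$, and consider any Bethe state.*

*(a) $P_K\ge P_K^0$, with equality only for the ground state and its boosts.*

*(b) There are constants $\gamma_K>\kappa_K>0$, depending only on $K$, such that for $\gamma\ge\gamma_K$*

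$$\Big|\frac{g_K-g_K^0}{K!}-(P_K-P_K^0)\Big|\le\frac{\kappa_K}{\gamma}\,(P_K-P_K^0). \tag{4}$$

*Consequently $g_K\ge g_K^0$, with equality only for the ground state and its boosts.*

*(c) For every $\gamma>0$ and $N\ge N_0(K,\gamma)$, $g_K\ge b_K^2\,g_K^0$.*

Parts (a) and (b) are proved in the Supplementary material. Part (c) follows from (a) and Theorem 2(b). Both $g_K$ and $P_K$ are linear in the density matrix, so Theorems 2 and 3 extend to all stationary states.

Part (b) is our main result. For $\gamma\ge\gamma_3$, the ground-state value of $g_3$ is exactly the minimum over all stationary states. This does not follow from an expansion of each state in $1/\gamma$, because the excess $g_K-g_K^0$ can be arbitrarily small in a large system. The error in Eq. (4) is proportional to the excess itself.

The minimum can also be enclosed explicitly at any $\gamma$. Ground-state rapidities satisfy Eq. (8) below, and the norms of the discrete Chebyshev polynomials give

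$$N^{-9}\sum_{j,k,l}(j-k)^2(k-l)^2(j-l)^2=\frac{r_N}{360},\qquad r_N=(1-N^{-2})^2(1-4N^{-2}).$$

Equation (3) and Theorem 3(a) then yield

$$\frac{16\pi^6}{15}\,\frac{r_N\,\gamma^3}{(\gamma+2)^3\,[(\gamma+2)^2+4\pi^2]^3}\ \le\ \min g_3\ \le\ \frac{16\pi^6}{15}\,\frac{r_N\,e^{1/\gamma}}{\gamma^6}. \tag{5}$$

At $\gamma=50$ and large $N$, for example, the minimum lies between $4.4\times10^{-8}$ and $6.7\times10^{-8}$.

Finally, these bounds constrain losses in a gas of unknown temperature. Let $m_k$ be the central moments of the rapidities of a Bethe state. Using $\theta(x)\le x^2$ in Eq. (3) and restoring $c$,

$$g_3\le36\,e^{1/\gamma}\,(m_2m_4-m_3^2-m_2^3)/c^6 .$$

A narrow rapidity distribution therefore guarantees suppressed recombination. In the other direction, suppose that losses are slow enough for a large homogeneous gas to remain in a stationary state, as assumed in Ref. [15]. Then $\dot n=-3K^{(3)}g_3n^3$ and Eq. (5) force $n(t)=O(t^{-1/8})$, whatever state the losses produce.

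In summary, we have bounded the local correlations of every stationary state of the homogeneous repulsive 1D Bose gas. The ground state is the exact minimizer at strong coupling, and a minimizer up to a constant factor at all couplings. We have not evaluated $\gamma_K$, and our proof gives a very small $b_K$. Whether $g_K\ge g_K^0$ holds at every $\gamma$ remains open.

## References

1. T. Kinoshita, T. Wenger, and D. S. Weiss, Nature **440**, 900 (2006).
2. D. M. Gangardt and G. V. Shlyapnikov, Phys. Rev. Lett. **90**, 010401 (2003); New J. Phys. **5**, 79 (2003).
3. V. V. Cheianov, H. Smith, and M. B. Zvonarev, J. Stat. Mech. P08015 (2006).
4. B. Laburthe Tolra *et al.*, Phys. Rev. Lett. **92**, 190401 (2004).
5. E. Haller *et al.*, Phys. Rev. Lett. **107**, 230404 (2011).
6. M. Kormos, Y.-Z. Chou, and A. Imambekov, Phys. Rev. Lett. **107**, 230405 (2011).
7. B. Pozsgay, J. Stat. Mech. P11017 (2011), arXiv:1108.6224.
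8. A. Bastianello, L. Piroli, and P. Calabrese, Phys. Rev. Lett. **120**, 190601 (2018); A. Bastianello and L. Piroli, arXiv:1807.06869.
9. S. Negro and F. Smirnov, Nucl. Phys. B **875**, 166 (2013). For finite volume see Z. Bajnok and F. Smirnov, arXiv:1903.06990.
10. E. Nandani, R. A. Römer, S. Tan, and X.-W. Guan, New J. Phys. **18**, 055014 (2016).
11. Z. Ristivojevic, arXiv:2604.24784.
12. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969); T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).
13. R. J. Duffin, J. Rational Mech. Anal. **4**, 221 (1955).
14. C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).
15. I. Bouchoule, B. Doyon, and J. Dubail, SciPost Phys. **9**, 044 (2020).
16. L. de Branges, *Hilbert Spaces of Entire Functions* (Prentice-Hall, 1968).

## Supplementary material

### Determinant formula

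Equations (5.6) and (5.7) of Ref. [7] state that

$$\frac{\langle\psi^{\dagger K}\psi^K\rangle}{(K!)^2}=\sum_{|S|=K}\ \prod_{j>l\in S}\frac{\lambda_{jl}}{1+\lambda_{jl}^2}\ \frac{\det H_S}{\det G}. \tag{6}$$

Here $H_S$ is $G$ with the columns in $S$ replaced, in order, by the vectors $(\lambda_j^0)_j,\dots,(\lambda_j^{K-1})_j$, the superscripts being powers.

Multiply Eq. (6) by $y^K\det G$ and sum over $K$. We must show that the result is $\det G_q$. Treat the $D_j$ as independent variables. On both sides, the coefficient of $\prod_{j\in E}D_j$ is the same expression at $D=0$ for the rapidities outside $E$. It thus suffices to take $D=0$.

Expand the determinants by columns. Let $A$ label the columns taken from $C$, and $B$ those taken from $C^T$. These columns have entries $\pm i/(\lambda_{jl}\pm i)$. By Cauchy's formula, the determinant on the index set $A\cup B$ is

$$W(A,B)=\det C_A\,\det C_B\prod_{b\in B,\,a\in A}\eta(\lambda_{ba}),\qquad\eta(x)=1+\frac1{(x+i)^2}. \tag{7}$$

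Monomial columns in $S$ arise from Cauchy columns whose poles are sent to infinity. They multiply $W(A,B)$ by

$$\prod_{j>l\in S}\lambda_{jl}\ \prod_{s\in S,\,a\in A}\frac{\lambda_{as}}{\lambda_{as}-i}\ \prod_{s\in S,\,b\in B}\frac{\lambda_{sb}}{\lambda_{sb}-i}.$$

After division by $\det C$, the desired identity becomes $F_N(-1,y,-1)=F_N(-q,0,-q^{-1})$, where

$$F_N(t_1,t_2,t_3)=\sum_{A\sqcup S\sqcup B}t_1^{|A|}t_2^{|S|}t_3^{|B|}\prod_{a,s}f(\lambda_{as})\prod_{s,b}f(\lambda_{sb})\prod_{b,a}\Omega(\lambda_{ba}),$$

$$f(x)=\frac{x+i}{x},\qquad\Omega(x)=\frac{\eta(x)}{\theta(x)}=\frac{(x+2i)(x-i)}{x(x+i)}.$$

The two triples have the same $t_1+t_2+t_3$ and the same $t_1t_3$. We show by induction that $F_N$ depends on the $t_i$ only through these two combinations. This is clear for $N=0$ and $N=1$.

The function $F_N$ is rational and symmetric in the rapidities, so its simple poles at $\lambda_j=\lambda_l$ cancel. As one rapidity tends to infinity, $F_N$ tends to $(t_1+t_2+t_3)F_{N-1}$. The remaining poles are simple and lie at $\lambda_{ba}=-i$. They come only from terms with $a\in A$ and $b\in B$.

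At such a pole, consider a third rapidity $\lambda_k$ and put $x=\lambda_{ak}$. Its factor with the pair is $\Omega(x-i)$, $f(x)f(i-x)$ or $\Omega(-x)$, according to whether $k$ is in $A$, $S$ or $B$. All three equal $(x+i)(x-2i)/[x(x-i)]$. The residue is therefore

$$2i\,t_1t_3\,F_{N-2}\prod_{k\ne a,b}\Omega(\lambda_{ak}-i).$$

A rational function is fixed by these residues and its limit at infinity. This completes the induction and proves Eq. (2).

### Spacing of the rapidities

Let $z_j=\lambda_{j+1}-\lambda_j$ and $\varphi(x)=2/(1+x^2)$. Subtracting consecutive equations (1) gives

$$\Phi_j(z)\equiv Lz_j+\sum_l\int_{u_{jl}}^{u_{jl}+z_j}\varphi(x)\,dx=2\pi(I_{j+1}-I_j).$$

Here $u_{jl}$ is the distance from $\lambda_l$ to the interval $[\lambda_j,\lambda_{j+1}]$, which is a sum of other gaps. Since $\varphi$ decreases for $x>0$, the Jacobian $J=\partial\Phi/\partial z$ has nonpositive off-diagonal entries.

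The Jacobian of the left side of Eq. (1) is $G$, and $J$ is the map that $G$ induces on vectors modulo constants. The eigenvalues of $J$ are therefore real and at least $L$. For large $\alpha$, the matrix $\alpha-J$ has nonnegative entries and spectral radius at most $\alpha-L$. Hence $J^{-1}=\sum_{k\ge0}\alpha^{-k-1}(\alpha-J)^k$ has nonnegative entries.

For any increasing real $I_j$, Eq. (1) has a unique solution, by the convexity argument of Yang and Yang [12]. The solution is ordered and depends smoothly on the $I_j$. Interpolate linearly from the ground-state numbers to those of the given state. No spacing $I_{j+1}-I_j$ decreases along this path, so no gap decreases. Thus

$$|\lambda_{jl}|\ge|\lambda_{jl}^0|\quad\text{for all }j,l .$$

The function $\theta$ increases strictly with $|x|$, and equal gaps imply equal spacings. This proves Theorem 3(a).

Since $Lz_j\le\Phi_j\le(L+2N)z_j$, the ground state obeys

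$$\frac{2\pi}{\gamma+2}\,t_{jl}\le|\lambda^0_{jl}|\le\frac{2\pi}{\gamma}\,t_{jl},\qquad t_{jl}=\frac{|j-l|}{N}. \tag{8}$$

We also need a counting fact. Call two indices *distant* if $t_{jl}\ge1/(4K)$. For $N\ge4K$, any $K$ or fewer indices leave at least $N/4$ indices distant from all of them. For $N<4K$, any two distinct indices are distant.

### Weak interactions

We prove Theorem 2(b). Put $\gamma_*=(16K^3)^{-2}$. For $\gamma\ge\gamma_*$ the claim follows from Eq. (3).

For $\gamma\le\gamma_*$, Theorem 3(a), Eq. (8) and the counting fact bound $P_K$ below by a positive constant depending only on $K$. Also $P_K\le1$ and $g_K\le K!$. It remains to bound $g_K$ below.

*An inequality from the Bethe equations.* We use the kernels of de Branges [16],

$$k_\Theta(x,x')=i\,\frac{1-\Theta(x)\overline{\Theta(x')}}{x-x'},\qquad\Theta(x)=e^{iLx}\prod_l\frac{x-\lambda_l-i}{x-\lambda_l+i}.$$

By Eq. (1), $\Theta$ has the same value at all rapidities, so $k_\Theta(\lambda_j,\lambda_l)=D_j\delta_{jl}$. For a product,

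$$k_{\Theta_1\Theta_2}(x,x')=k_{\Theta_1}(x,x')+\Theta_1(x)\,k_{\Theta_2}(x,x')\,\overline{\Theta_1(x')}.$$

The exponential has kernel $\int_0^Le^{it(x-x')}dt$. Each rational factor has the positive kernel $2/[(x-\lambda_l+i)(x'-\lambda_l-i)]$. Hence $\int_0^LE_t\,dt\le D$. Conjugation by $\mathrm{diag}(e^{it_0\lambda_j})$ shifts $t$ and leaves $D$ unchanged, so

$$\int_IE_t\,dt\le D\quad\text{for every interval } I \text{ of length } L. \tag{9}$$

*A bound on $Z$.* Let $q=e^s$ with $0\le s\le1$, and let $L\ge2$. Conjugation by $\mathrm{diag}(e^{-is\lambda_j})$ turns $G_q$ into

$$\tilde G=G-\int_0^s2\sinh\tau\,E_{-\tau}\,d\tau .$$

Put $M=\int_0^s(2\cosh\tau-2)E_{-\tau}\,d\tau\ge0$. Then $\tilde G\le G+M$, and

$$\tilde G+G+M=2\Big[D-\int\omega(t)E_t\,dt\Big],$$

where $\omega=1$ on $(-s,0)$ and $\omega=e^{-|t|}$ elsewhere. Apply Eq. (9) to $[-L/2,L/2]$ and its translates by multiples of $L$. This gives $\int\omega E_t\,dt\le(1+\epsilon)D$ with $\epsilon=2e^{-L/2}/(1-e^{-L})$.

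Since $D\le(1+2/\gamma)G$, we obtain

$$-(1+\epsilon')(G+M)\le\tilde G\le G+M,\qquad\epsilon'=2\epsilon(1+2/\gamma).$$

Therefore $|\det\tilde G|\le(1+\epsilon')^N\det(G+M)$. Using $\mathrm{tr}\,G^{-1}E_t\le N/L$,

$$|Z(2-2\cosh s)|\le(1+\epsilon')^N\,e^{2(\sinh s-s)/\gamma}.$$

Write $2\cosh s-2=\gamma u$ with $0\le u\le4K^2$. Then $s\le2K\sqrt\gamma\le1$, and $\sinh s-s\le s^3/5$ bounds the exponent by $1/5$. At fixed $\gamma$ we have $(1+\epsilon')^N\to1$ as $N\to\infty$, because $L=\gamma N$. Thus, for $N\ge N_0(K,\gamma)$ and every state,

$$\Big|\prod_j(1-w_ju)\Big|\le\frac32\qquad(0\le u\le4K^2). \tag{10}$$

*The tail of the distribution $w$.* Order the $w_j$ decreasingly. For $1\le k<K$ let $T_k=\sum_{j>k}w_j$ and $p(u)=\prod_{j\le k}(1-w_ju)$.

Suppose that $4k^2T_k<1$. On $[0,4k^2]$ the factors with $j>k$ have product at least $1-4k^2T_k$. Markov's inequality for polynomials of degree $k$ on this interval gives $|p'(0)|\le\frac12\max|p|$. Since $|p'(0)|=1-T_k$, Eq. (10) implies

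$$(1-T_k)(1-4k^2T_k)\le\tfrac34 .$$

Hence $T_k\ge1/(16k^2+4)$, which also holds if $4k^2T_k\ge1$.

After $k$ different draws from $w$, the next draw is new with probability at least $T_k$. Theorem 1 now gives

$$g_K\ge K!\prod_{k=1}^{K-1}\frac1{16k^2+4},$$

which completes the proof.

### Strong interactions

We prove Theorem 3(b). Throughout, $\gamma\ge2\pi$ is large. The positive constants $\kappa,\kappa'$ and those implied by $O(\cdot)$ depend only on $K$. Write $\langle\cdot\rangle_S=K!\,N^{-K}\sum_{|S|=K}(\cdot)$, so that $P_K=\langle\det C_S\rangle_S$.

We measure the distance from the ground state by

$$d_{jl}=\min\{1,\,|\lambda_{jl}-\lambda^0_{jl}|\},\qquad d_j=\frac1N\sum_ld_{jl},\qquad\bar d=\frac1N\sum_jd_j .$$

The $d_{jl}$ obey the triangle inequality. A bounded Lipschitz function of $\lambda_{jl}$ differs from its ground-state value by at most a constant times $d_{jl}$. In particular $L/D_j=1+O(1/\gamma)$ differs from its ground-state value by $O(d_j/\gamma)$.

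*Extracting the Cauchy factor.* Expansion by columns gives

$$\frac{\det G_q}{\det D}=\sum_{A\cap B=\emptyset}(-q)^{|A|-|B|}\,\frac{W(A,B)}{\prod_{l\in A\cup B}D_l}. \tag{11}$$

By transposition this is invariant under $q\to1/q$. We may thus keep the terms with $k=|A|-|B|>0$ and replace $q^k$ by $q^k+q^{-k}$; the terms with $k=0$ do not depend on $y$. The sum $q^k+q^{-k}=2T_k(1-y/2)$, with $T_k$ now the Chebyshev polynomial, has degree $k$ in $y$. Its leading coefficient is $(-1)^k$, and all its coefficients have modulus at most $3^k$.

Only terms with $|A|\ge K+|B|$ contribute to $y^K$. In each of them write $A=S\sqcup A'$, and average over the $\binom{|A|}{K}$ choices of $S$ with $|S|=K$. By Eq. (7),

$$W(A,B)=\det C_S\cdot W(A',B)\prod_{s\in S,\,a\in A'}\theta(\lambda_{as})\prod_{s\in S,\,b\in B}\eta(\lambda_{bs}).$$

Equation (2) then takes the form

$$g_K=K!\,\langle\det C_S\,R_S\rangle_S,\qquad R_S=\frac{1+X_S}{1+X}\prod_{s\in S}\frac L{D_s}.$$

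Here $1+X$ is the sum (11) at $q=1$, and $X_S$ collects the terms with $m=|A'|+|B|\ge1$.

We estimate $X_S$ term by term.

- The numerical coefficient is at most $3^{K+m}$ in modulus.
- The entries of the matrix defining $W(A',B)$ have modulus at most 1, so Hadamard's inequality gives $|W(A',B)|\le m^{m/2}$.
- The factors $\theta$ and $\eta$ are Lipschitz and bounded by 2.
- There are at most $(2N)^m/m!$ pairs $(A',B)$, and each carries $m$ factors $1/D_l\le1/L$.

The total at order $m$ is therefore at most $(\kappa/\gamma)^mm^{m/2}/m!$, and $X_S=O(1/\gamma)$.

To compare with the ground state, change one scalar factor, or one column of $W(A',B)$, at a time, and apply the same bounds. Each change contributes an extra factor $d_l$ or $d_{jl}$, with $l\in A'\cup B$ and $j\in S\cup A'\cup B$. Summation over the indices in $A'\cup B$ turns this factor into $\bar d$, or into $d_s$ with $s\in S$. The number of changes is polynomial in $m$, so the series still converges. The same estimates apply to $X$. We conclude that

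$$R_S=1+O(1/\gamma),\qquad R_S-R_S^0=O\Big(\frac1\gamma\Big[\bar d+\sum_{s\in S}d_s\Big]\Big). \tag{12}$$

Now split

$$\frac{g_K-g_K^0}{K!}=\big\langle(\det C_S-\det C_S^0)\,R_S\big\rangle_S+\big\langle\det C^0_S\,(R_S-R_S^0)\big\rangle_S .$$

Every difference $\det C_S-\det C_S^0$ is nonnegative, so the first term equals $[1+O(1/\gamma)](P_K-P_K^0)$. Equation (8) gives $\det C_S^0\le(2\pi/\gamma)^{K(K-1)}$. The second term is therefore

$$O\big(\gamma^{-K(K-1)-1}\,\bar d\,\big). \tag{13}$$

*The gain in $P_K$.* We have $|\lambda^0_{jl}|\le1$, and $\theta'(x)\ge2x/25$ on $[0,2]$. With Eq. (8) this gives

$$\theta(\lambda_{jl})-\theta(\lambda^0_{jl})\ge\kappa'\gamma^{-1}t_{jl}\,d_{jl},\qquad\theta(\lambda^0_{jl})\ge\kappa'\gamma^{-2}t_{jl}^2 .$$

In $P_K-P_K^0$, keep only the increase of the factor belonging to $(j_1,j_2)$. Restrict each remaining index to be distant from all the others. By the counting fact, and after reducing $\kappa'$,

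$$P_K-P_K^0\ge\kappa'\,\gamma^{1-K(K-1)}\,\frac1{N^2}\sum_{j,l}t_{jl}\,d_{jl}.$$

For $N\ge4K$, average the inequality $d_{jl}\le d_{jk}+d_{kl}$ over the indices $k$ that are distant from both $j$ and $l$. This gives $\bar d\le32K\,N^{-2}\sum_{j,l}t_{jl}d_{jl}$. For $N<4K$ the same inequality is immediate. Hence

$$P_K-P_K^0\ge\frac{\kappa'}{32K}\,\gamma^{1-K(K-1)}\,\bar d .$$

The term (13) is thus $O(\gamma^{-2})\,(P_K-P_K^0)$, which proves Eq. (4). Choosing $\gamma_K>\kappa_K$ and using Theorem 3(a) gives $g_K\ge g_K^0$ together with the case of equality. ∎
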